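\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\cI{{\mathcal I}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\cY{{\mathcal Y}}
\def\fa{{\mathfrak a}}
\def\fB{{\mathfrak B}}
\def\ord{\operatorname{ord}}
\def\vol{\operatorname{vol}}
\def\covol{\operatorname{covol}}

\begin{document}

\title{On the Number of Points of Modular Hyperbolas in Small Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a prime $p$ and integers $\lambda,K,L$ with $p\nmid\lambda$, let $I(M;K,L)$ be the number of solutions of
$$
xy\equiv\lambda \pmod p,\qquad K<x\le K+M,\quad L<y\le L+M.
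$$
Cilleruelo and Garaev proved that $I(M;K,L)\le M^{o(1)}$ for $M<p^{1/4}$ and posed the problem of increasing the exponent $1/4$. We solve this problem by showing that the bound holds for $M\le p^{4/13}$. We also improve their general estimate for all $M$ between $p^{1/4}$ and $p^{6/13}$.
\end{abstract}

\section{Introduction}

For a prime $p$, integers $\lambda,K,L$ with $p\nmid\lambda$ and a positive integer $M<p$, we denote by $I(M;K,L)$ the number of solutions of
$$
xy\equiv\lambda \pmod p,\qquad K+1\le x\le K+M,\quad L+1\le y\le L+M.
$$
Bounds of Kloosterman sums give
$$
I(M;K,L)=M^2/p+O\left(p^{1/2}(\log p)^2\right),
$$
which says nothing when $M\le p^{1/2}$; see~\cite{Shp} for a survey. Chan and Shparlinski~\cite{ChSh} obtained a power saving for small $M$ from a sum-product estimate. This was improved by Cilleruelo and Garaev~\cite[Theorem~1]{CG} to
\begin{equation}
\label{eq:CG}
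I(M;K,L)\le M^{4/3+o(1)}p^{-1/3}+M^{o(1)},
\end{equation}
and extended to other quadratic forms by Zumalac\'arregui~\cite{Zum}. In particular,
\begin{equation}
\label{eq:goal}
I(M;K,L)\le M^{o(1)}
\end{equation}
for $M<p^{1/4}$. In the special case $K=L$ the same paper gives~\eqref{eq:goal} for $M<p^{1/3}$. It is conjectured in~\cite[Conjecture~1]{CG} that~\eqref{eq:goal} holds for $M<p^{1/2}$, and~\cite[Problem~1]{CG} asks for any exponent larger than $1/4$. As far as we know, \eqref{eq:CG} has remained the best bound for small squares in arbitrary position.

Here $M^{o(1)}$ stands for a quantity that is at most $c(\varepsilon)M^\varepsilon$ for every $\varepsilon>0$. We write $U\ll V$ for $U=O(V)$, and $U\asymp V$ for $U\ll V\ll U$. Implied constants may depend on fixed exponents and on the degrees of the polynomials involved, but never on $p,\lambda,K,L$ or $M$.

Our main result solves the problem of Cilleruelo and Garaev.

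\begin{thm}
\label{thm:main}
For $M\le p^{4/13}$, uniformly over $K$, $L$ and $\lambda\not\equiv0\pmod p$, we have
$$
I(M;K,L)\le M^{o(1)}.
$$
\end{thm}

For larger squares we obtain the following estimate. Together with Theorem~\ref{thm:main} it improves~\eqref{eq:CG} for $p^{1/4+\varepsilon}\le M\le p^{6/13-\varepsilon}$.

\begin{thm}
\label{thm:large}
Uniformly over $K$, $L$ and $\lambda\not\equiv0\pmod p$, we have
$$
I(M;K,L)\le
\begin{cases}
M^{1+o(1)}p^{-4/13} & \text{if } p^{4/13}\le M\le p^{1/3},\\
M^{2+o(1)}p^{-25/39} & \text{if } M\ge p^{1/3}.
\end{cases}
$$
\end{thm}

The graph of a non-affine M\"obius transformation is a translate of a modular hyperbola, so we also have:

\begin{cor}
Let $g(x)=(\alpha x+\beta)/(\gamma x+\delta)$ over $\F_p$, with $\gamma\ne0$ and $\alpha\delta\ne\beta\gamma$. For any two intervals $J_1,J_2\subseteq\F_p$ of length $M\le p^{4/13}$, at most $M^{o(1)}$ elements $x\in J_1$ satisfy $g(x)\in J_2$.
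\end{cor}

The proof begins by placing the solutions on a curve defined over $\Z$. This is done with conics in~\cite{CG} and~\cite{KS}. We allow curves of higher degree and use the lattice of Coppersmith~\cite{Cop}, which is familiar from the cryptanalysis of the inversive generator, see~\cite{BVZ}. In cryptographic applications one assumes heuristically that the lattice supplies a second polynomial coprime to the first. This can fail: for linear congruences, Chinburg, Hemenway Falk, Heninger and Scherr~\cite{CHHS} analyse the failure by capacity theory on the auxiliary line.

Our auxiliary curve may have positive genus, and no bound $M^{o(1)}$ is known for the integral points on such curves in general. We show that it cannot carry many solutions. Volume inequalities in the spirit of capacity theory~\cite{Rum} force the equation of a curve with many solutions to be small, while the lower bound for the Faltings height prevents it from being too small. This leaves three possible bidegrees, which we exclude by studying the points at infinity.

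\section{Auxiliary Polynomials}

We may assume that $0\le K,L,\lambda<p$. Put
$$
f(x,y)=(x+K)(y+L)-\lambda,
$$
and for a real $M\ge1$ let
$$
\cS(M)=\{(x,y)\in\Z^2 \ :\ |x|,|y|\le M,\ f(x,y)\equiv0\pmod p\}.
$$
Thus $I(M;K,L)\le\#\cS(M)$.

We write $\Z[x,y]_{A,B}$ for the polynomials of degree at most $A$ in $x$ and at most $B$ in $y$. For $G=\sum c_{ij}x^iy^j\in\C[x,y]$ we set
$$
\|G\|=\max_{i,j}|c_{ij}|M^{i+j}.
$$
Then $G(P)\ll\|G\|$ for $P\in\cS(M)$, and Gelfond's lemma~\cite[Lemma~1.6.11]{BG} gives
\begin{equation}
\label{eq:Gelfond}
\|G_1G_2\|\asymp\|G_1\|\,\|G_2\|.
\end{equation}

The polynomials
$$
\varphi_{ij}=f^{\min\{i,j\}}x^{\max\{i-j,0\}}y^{\max\{j-i,0\}},\qquad 0\le i\le A,\quad 0\le j\le B,
$$
form a basis of $\Z[x,y]_{A,B}$, related to the monomial basis by a unitriangular matrix. For a nonzero $G=\sum g_{ij}\varphi_{ij}\in\Z[x,y]$ we define
$$
\ord G=\min_{i,j}\left(v_p(g_{ij})+\min\{i,j\}\right),
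$$
where $v_p$ is the $p$-adic valuation. Let $\fa=(p,f)\subseteq\Z[x,y]$ and
$$
\cR=\Z[x,y,f/p]\cong\Z[x,y,w]/(pw-f).
$$
Since $p\nmid\lambda$, the ring $\cR/p\cR=\left(\F_p[x,y]/(f)\right)[w]$ is a domain. Clearly $G\in\fa^{\ord G}\subseteq p^{\ord G}\cR$. The image of $G/p^{\ord G}$ in $\cR/p\cR$ is nonzero, because the monomials $1,x^i,y^j$, $i,j\ge1$, are linearly independent in $\F_p[x,y]/(f)$. Hence $\ord G$ is the largest $n$ with $G\in\fa^n$, and also the largest $n$ with $G\in p^n\cR$.

If $G$ has degree $a$ in $x$, then its coefficient of $x^a$ is
\begin{equation}
\label{eq:lead}
\sum_j g_{aj}(y+L)^{\min\{a,j\}}y^{\max\{j-a,0\}}.
\end{equation}

The first lemma is the standard construction of Coppersmith~\cite{Cop}.

\begin{lem}
\label{lem:Cop}
Fix $\mu<1/3$ and let $M\le p^\mu$. For large $p$ there is a nonzero $G\in\Z[x,y]$, of degree $O(1)$ and with coefficients of size $p^{O(1)}$, that vanishes on $\cS(M)$.
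\end{lem}

\begin{proof}
Fix $D$ with $(2D+1)/(6D+6)>\mu$ and consider the lattice spanned by $p^{D-\min\{i,j\}}\varphi_{ij}$, $0\le i,j\le D$. Over this range, the mean of $\min\{i,j\}$ is $D(2D+1)/(6D+6)$ and the mean of $i+j$ is $D$. By Minkowski's theorem the lattice contains $G\neq 0$ with
$$
\|G\|\le p^{D-D(2D+1)/(6D+6)}M^D=o(p^D).
$$
The values of $G$ on $\cS(M)$ are divisible by $p^D$, so they vanish.
\end{proof}

Next we count the conditions for a polynomial to lie in $\fa^n$ modulo the equation of a curve. Put
$$
\chi(n,A,B)=\sum_{i=0}^{n-1}(i+1)(A+B+1-i).
$$
This is a cubic polynomial in $n,A,B$ with leading form $(A+B)n^2/2-n^3/3$. We say that $F$ has bidegree $(a,b)$ if $\deg_xF=a$ and $\deg_yF=b$.

\begin{lem}
\label{lem:index}
Let $F\in\Z[x,y]$ be primitive, of bidegree $(a,b)$, with $\ord F=e$. For $A\ge a$, $B\ge b$ and $n\ge e$, the polynomials lying in $\fa^n+(F)$ form a subgroup of $\Z[x,y]_{A,B}$ of index at most
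$$
p^{\chi(n,A,B)-\chi(n-e,A-a,B-b)}.
$$
\end{lem}

\begin{proof}
We work on $X=\PP^1\times\PP^1$ over $\Z$ and view $f$ and $F$ as sections of $\cO(1,1)$ and $\cO(a,b)$. Let $\cI$ be the ideal sheaf of the subscheme $\Gamma$ given by $p=f=0$. Then $\Gamma\cong\PP^1_{\F_p}$, the restriction of $\cO(A,B)$ to $\Gamma$ has degree $A+B$, and
$$
\cI^i/\cI^{i+1}\cong\bigoplus_{j=0}^i\cO_{\PP^1}(-2j).
$$
Hence the Euler characteristic of $(\cO/\cI^n)(A,B)$, measured by lengths, equals $\chi(n,A,B)$.

The expansion of $F$ in the basis $\varphi_{ij}$ shows that $F$ is a section of $\cI^e(a,b)$. Its class in the vector bundle $(\cI^e/\cI^{e+1})(a,b)$ on $\Gamma$ is nonzero, and the stalks of $\bigoplus_i\cI^i/\cI^{i+1}$ along $\Gamma$ are domains. So multiplication by $F$ gives an exact sequence
$$
0\to(\cO/\cI^{n-e})(A-a,B-b)\to(\cO/\cI^n)(A,B)\to\cQ\to0.
$$
The sheaf $\cQ$ is a quotient of $\cO_Y(A,B)$, where $Y\subseteq X$ is given by $F=0$. We have $H^1(Y,\cO_Y(A,B))=0$, since $H^1(X,\cO(A,B))$ and $H^2(X,\cO(A-a,B-b))$ vanish. As $F$ is primitive, the fibres of $Y$ over $\Z$ have dimension one, so $H^1$ is right exact on $Y$ and $H^1(\cQ)=0$.

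Therefore $H^0(\cQ)$ has length $\chi(n,A,B)-\chi(n-e,A-a,B-b)$. It remains to note that every polynomial in the kernel of $\Z[x,y]_{A,B}\to H^0(\cQ)$ lies in $\fa^n+(F)$.
\end{proof}

\section{Integral Points on Curves}

In this section $F\in\Z[x,y]$ is primitive and absolutely irreducible, of bidegree $(a,b)$ with $a,b\ge1$, and $C$ is the smooth projective model of the curve $F=0$.

The following lemma is a version of the classical treatment of rational curves by the divisor bound.

\begin{lem}
\label{lem:genus0}
Assume that $C$ has genus zero and that the coefficients of $F$ have size $p^{O(1)}$. Assume also that neither the coefficient of $x^a$ nor the coefficient of $y^b$ in $F$ is constant. Then $F$ has at most $p^{o(1)}$ integral zeros with $|x|,|y|\le p$.
\end{lem}

\begin{proof}
By assumption, $C$ has a pole of $x$ at which $y$ is finite and a pole of $y$ at which $x$ is finite. Choose a coordinate $\tau$ on $C$ over $\overline\Q$ taking the values $\infty$ and $0$ at these points. Since $x$ has degree $b$ on $C$, we obtain polynomials $X_0,X_1,Y_0,Y_1\in\overline\Q[\tau]$ with
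\begin{equation}
\label{eq:param}
\begin{gathered}
F(X_1/X_0,Y_1/Y_0)=0,\qquad X_0Y_0\ne0,\qquad \gcd(X_0,X_1)=1,\\
\deg X_0<\deg X_1=b,\qquad \deg Y_0,\deg Y_1\le a,\qquad Y_0(0)=0\ne Y_1(0).
\end{gathered}
\end{equation}

We claim that~\eqref{eq:param} has a solution whose coefficients have degree $O(1)$ and logarithmic height $O(\log p)$. Indeed, \eqref{eq:param} defines a constructible set $Z$ over $\Q$, depending only on $a$ and $b$, in the space of the coefficients of all five polynomials. By Noetherian induction, its projection to the space of the coefficients of $F$ is a finite union of locally closed affine varieties, over each of which some subvariety of $Z$ is finite and surjective. So the coefficients of some solution satisfy monic equations whose coefficients are the values at $F$ of functions from a fixed finite list of rational functions. This proves the claim.

Clearing denominators, we may assume that the coefficients are integers of a number field $E$ of bounded degree, with all conjugates of size $p^{O(1)}$. Comparing the degrees of $x$, we see that~\eqref{eq:param} defines an isomorphism $\PP^1\to C$ over $E$. So, apart from $O(1)$ singular points, each integral zero $(x,y)$ corresponds to some $\tau\in E^*$ with
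$$
X_1(\tau)-xX_0(\tau)=0,\qquad Y_1(\tau)-yY_0(\tau)=0.
$$
Let $c_1$ be the leading coefficient of $X_1$ and let $c_2=Y_1(0)$. These equations show that $c_1\tau$ and $c_2/\tau$ are algebraic integers with all conjugates of size $p^{O(1)}$. Their product is $c_1c_2$, so by the divisor bound there are $p^{o(1)}$ possibilities for the ideal $(c_1\tau)$.

Two values of $\tau$ with the same ideal differ by a unit with all conjugates of size $p^{O(1)}$. There are $(\log p)^{O(1)}$ such units, since by Northcott's theorem each unit cube contains the logarithmic embeddings of only $O(1)$ units of $E$. The result follows.
\end{proof}

For curves of positive genus we use the following consequence of known results on the Faltings height.

\begin{lem}
\label{lem:Faltings}
Assume that $C$ has genus $g\ge1$ and a rational point, and let $\cY$ be a regular projective model of $C$ over $\Z$. Then the dualising sheaf $\omega_{\cY/\Z}$ has a global section $\omega\ne0$ with
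$$
\int_{C(\C)}|\omega\wedge\overline\omega|\le c(g),
$$
where $c(g)$ depends only on $g$.
\end{lem}

\begin{proof}
As $\cY$ has a section, $\mathrm{Pic}^0_{\cY/\Z}$ is the identity component of the N\'eron model of the Jacobian $J$ of $C$, and its Lie algebra is $H^1(\cY,\cO_\cY)$; see~\cite[Theorems~9.5/4 and~8.4/1]{BLR}. By duality, $H^0(\cY,\omega_{\cY/\Z})$ is the lattice of invariant differentials on the N\'eron model; see also~\cite[Proposition~2.4.3]{EHN}. Up to a factor depending only on $g$, its covolume for the $L^2$-norm is therefore $\exp(-h(J))$, where $h(J)$ is the Faltings height of $J$ over $\Q$.

This height is at least the stable Faltings height, which is bounded below in terms of $g$ alone; see~\cite[Appendix]{GR} for the explicit bound of Bost. Minkowski's theorem completes the proof.
\end{proof}

\begin{lem}
\label{lem:genus1}
Assume that $C$ has positive genus and let $e=\ord F$. There is a constant $c_0>0$, depending only on $a$ and $b$, such that if
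$$
\|F\|\le c_0\,p^{e-1}M^2,
$$
then $F$ has $O(1)$ zeros in $\cS(M)$.
\end{lem}

\begin{proof}
We may assume that one of these zeros is nonsingular, so that $C$ has a rational point. Write $F=p^e\Phi(x,y,f/p)$ with $\Phi\in\Z[x,y,w]$, and let $\cY_0$ be the subscheme of affine $3$-space over $\Z$ given by
$$
pw-f=\Phi=0.
$$
For every prime $\ell$ the element $F/p^e$ is nonzero in the domain $\cR/\ell\cR$. So $\cY_0$ is a flat complete intersection over $\Z$ with generic fibre $F=0$. The Jacobian determinant of its two equations with respect to $y,w$ equals $-p^{1-e}F_y$, where $F_y=\partial F/\partial y$. Hence its dualising sheaf is generated by $p^{e-1}dx/F_y$.

Let $\cY$ be a regular projective model of $C$ dominating a projective closure of $\cY_0$, see~\cite[Section~8.3]{Liu}, and take $\omega$ from Lemma~\ref{lem:Faltings}. By adjunction on $\PP^1\times\PP^1$,
$$
\omega=G\,dx/F_y,\qquad 0\ne G\in\Q[x,y]_{a-2,b-2}.
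$$
The trace map of duality theory shows that $\omega$ is a section of the dualising sheaf of $\cY_0$. Thus $G/p^{e-1}$ is a regular function on $\cY_0$. Every zero $P\in\cS(M)$ of $F$ gives an integral point of $\cY_0$, so
\begin{equation}
\label{eq:Gdiv}
G(P)\in p^{e-1}\Z.
\end{equation}

To estimate $G$, put $F^*(x,y)=F(Mx,My)$ and $G^*(x,y)=M^2G(Mx,My)$. In the rescaled coordinates $\omega=G^*dx/F^*_y$. For all but finitely many $x\in\C$ the polynomial $F^*(x,\cdot)$ has $b$ distinct roots $y_1,\dots,y_b$, and Lagrange interpolation gives
$$
G^*(x,y)=\sum_{i=1}^b\frac{G^*(x,y_i)}{F^*_y(x,y_i)}\cdot\frac{F^*(x,y)}{y-y_i}.
$$
For $|x|\le1$ the coefficients of $F^*(x,y)/(y-y_i)$, as a polynomial in $y$, are $O(\|F\|)$ by Gelfond's lemma. We take squares of absolute values and integrate over $|x|\le1$. This shows that each coefficient of $G^*$ with respect to $y$ has squared $L^2$-norm on the unit disc at most
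$$
O\left(\|F\|^2\int_{C(\C)}|\omega\wedge\overline\omega|\right)=O\left(\|F\|^2\right).
$$
These coefficients are polynomials in $x$ of bounded degree, so $M^2\|G\|\ll\|F\|$.

If $c_0$ is small enough, then~\eqref{eq:Gdiv} forces $G(P)=0$. Since $F\nmid G$, the result follows from the B\'ezout theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Preparations}

Fix $\mu$ with $0<\mu<4/13$ and put $M=p^\mu$. We show that, uniformly over $K,L,\lambda$,
\begin{equation}
\label{eq:claim}
\#\cS(M)\le p^{o(1)}.
\end{equation}
This is enough. Indeed, a square of side $p^{4/13}$ is covered by $O(p^{2(4/13-\mu)})$ squares of side $p^\mu$, and $\mu$ can be taken arbitrarily close to $4/13$. So every square of side at most $p^{4/13}$ contains $p^{o(1)}$ solutions. This proves the theorem for sides at least $p^{1/4}$, and smaller sides are covered by~\eqref{eq:CG}.

Assume that~\eqref{eq:claim} fails. Then for some $\varepsilon>0$ there is a sequence of quadruples $(p,K,L,\lambda)$ with $p\to\infty$ and $\#\cS(M)\ge p^\varepsilon$. By Lemma~\ref{lem:Cop} and~\eqref{eq:Gelfond}, there is a primitive irreducible $F\in\Z[x,y]$, of bounded degree and with coefficients of size $p^{O(1)}$, whose set $\cP$ of zeros in $\cS(M)$ satisfies
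$$
\#\cP\gg p^\varepsilon.
$$
The polynomial $F$ is absolutely irreducible, as otherwise it would have $O(1)$ rational zeros. A line parallel to an axis contains at most one point of $\cS(M)$, so the bidegree $(a,b)$ of $F$ has $a,b\ge1$. By symmetry we assume that $a\ge b$. Let $e=\ord F$; since $F$ is primitive, $e\le b$.

We pass to subsequences whenever convenient. Thus bounded integer parameters are taken to be constant, and bounded exponents of $p$ are taken to converge. In particular, there is a real constant $\eta$ with
$$
\|F\|=p^{e-\eta+o(1)}.
$$

\subsection{A volume inequality}

Let $W$ be a $\Q$-vector space of functions on the curve $F=0$, given by polynomials of degree bounded independently of $p$. Let $\Lambda\subseteq W$ be a full lattice of functions that take integer values on $\cP$. Let $\fB\subseteq W\otimes\R$ be a symmetric convex body of functions that are $O(1)$ on $\cP$. For large $p$ no nonzero element of $W$ vanishes on $\cP$, by the B\'ezout theorem. So Minkowski's theorem gives
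\begin{equation}
\label{eq:Mink}
\vol\fB/\covol\Lambda\ll1.
\end{equation}

Fix $A\ge a$ and $B\ge b$, and take
$$
W=W(A,B)=\Q[x,y]_{A,B}\big/F\cdot\Q[x,y]_{A-a,B-b}.
$$
Put $N'=(A-a+1)(B-b+1)$ and $N=\dim W=(A+1)(B+1)-N'$, and let
$$
\sigma(A,B)=\sum_{i=0}^A\sum_{j=0}^B(i+j)=\frac{(A+1)(B+1)(A+B)}2 .
$$
Let $\fB$ be the image in $W\otimes\R$ of the box $\|G\|\le1$. This box has volume $\asymp M^{-\sigma(A,B)}$. By~\eqref{eq:Gelfond}, the set of $G\in\R[x,y]_{A-a,B-b}$ with $\|FG\|\le1$ has volume $\asymp\|F\|^{-N'}M^{-\sigma(A-a,B-b)}$. The volume of a symmetric convex body is at most the volume of a central section times that of the projection along it. Since $F$ is primitive, it follows that, when the image of $\Z[x,y]_{A,B}$ in $W$ is given covolume one,
$$
\vol\fB\gg\|F\|^{N'}M^{\sigma(A-a,B-b)-\sigma(A,B)}.
$$
Let $\Lambda$ consist of the functions $G/p^B$ with $G\in\Z[x,y]_{A,B}$ and $G\in\fa^B+(F)$. They take integer values on $\cP$, and Lemma~\ref{lem:index} with $n=B$ gives
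$$
\covol\Lambda\le p^{-BN+\chi(B,A,B)-\chi(B-e,A-a,B-b)}.
$$
Up to errors $O(A+B)$, with implied constants independent of $A$ and $B$, we have $N'=AB$, $BN=aB^2+bAB$ and
\begin{align*}
\chi(B,A,B)-\chi(B-e,A-a,B-b)&=(a+b)B^2/2+eAB,\\
\sigma(A,B)-\sigma(A-a,B-b)&=(a+b)AB+aB^2/2+bA^2/2.
\end{align*}
Therefore
\begin{equation}
\label{eq:vol}
\vol\fB/\covol\Lambda\ge p^{Q(A,B)+O(A+B)+o(1)},
\end{equation}
where
$$
Q(A,B)=\frac{a-b-\mu a}{2}B^2+\left(b-\mu(a+b)-\eta\right)AB-\frac{\mu b}2A^2 .
$$
We compare~\eqref{eq:vol} with~\eqref{eq:Mink}, letting first $p\to\infty$ and then $(A,B)\to\infty$ along a ray. This gives $Q(1,1)\le0$ and $Q(1,2)\le0$, that is,
\begin{equation}
\label{eq:eta}
\eta\ge\frac{(a+b)(1-3\mu)}2\qquad\text{and}\qquad\eta\ge a(1-2\mu)-\frac{5\mu b}4.
\end{equation}

\subsection{The bidegree of the curve}
\label{sec:bidegree}

By~\eqref{eq:eta} we have $\eta>0$. If the coefficient of $x^a$ in $F$ were constant, then by~\eqref{eq:lead} it would be divisible by $p^e$. This would give $\|F\|\ge p^eM^a$ and so $\eta<0$. The same applies to the coefficient of $y^b$. Hence Lemma~\ref{lem:genus0} shows that the curve has positive genus. In particular $b\ge2$, and Lemma~\ref{lem:genus1} gives
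\begin{equation}
\label{eq:upper}
\eta\le1-2\mu.
\end{equation}

If $b\le a-1$, then the second inequality in~\eqref{eq:eta} yields
$$
\eta\ge1-2\mu+(a-1)(1-13\mu/4)>1-2\mu,
$$
contrary to~\eqref{eq:upper}. So $a=b$. Since $5(1-3\mu)>1-2\mu$, the first inequality in~\eqref{eq:eta} now shows that
$$
a=b\in\{2,3,4\}.
$$
We put $T=a(1-2\mu)-\eta$ and $F^\sharp=p^{a-e}F$. Then $\ord F^\sharp=a$ and
\begin{equation}
\label{eq:T}
\|F^\sharp\|=p^{T+2a\mu+o(1)},\qquad T\le a\mu,
\end{equation}
where the inequality is the first one in~\eqref{eq:eta}.

\subsection{The leading coefficients}

Let $\cL_1$ be the lattice of polynomials in $y$ spanned by $p$ and $y+L$. It has a reduced basis $\ell_1,\ell_1'$ with $\|\ell_1\|\le\|\ell_1'\|$ and $\|\ell_1\|\,\|\ell_1'\|\asymp pM$. Write
$$
\|\ell_1\|=p^{\mu+h_1+o(1)},\qquad\|\ell_1'\|=p^{1-h_1+o(1)},\qquad h_1\le(1-\mu)/2.
$$
As $\|\ell_1\|<p$, the polynomial $\ell_1$ is not constant, so $h_1\ge0$. We may write $\ell_1=t_1(y-r_1)$ with $0<t_1<p$ and $r_1\in\Q$. Then $r_1\equiv-L\pmod p$, and $\ell_1$ is primitive in $\Z[y]$.

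Let $U_1(y)$ be the coefficient of $x^a$ in $F^\sharp$. By~\eqref{eq:lead} it is an integral binary form of degree $a$ in $p$ and $y+L$. Hence
$$
U_1=\sum_{i=0}^a u_i\,\ell_1^i(\ell_1')^{a-i},\qquad u_i\in\Z.
$$
Let $j_1$ be the least $i$ with $u_i\ne0$. In the coordinate $y/M$, the linear polynomials $\ell_1/\|\ell_1\|$ and $\ell_1'/\|\ell_1'\|$ have bounded coefficients and determinant $\asymp1$. Therefore
$$
\|\ell_1\|^{j_1}\|\ell_1'\|^{a-j_1}\ll\|U_1\|\le\|F^\sharp\|M^{-a},
$$
which means that
$$
j_1h_1+(a-j_1)(1-\mu-h_1)\le T.
$$
If $j_1\le a/2$, the left side is at least $a(1-\mu)/2>a\mu$, contrary to~\eqref{eq:T}. So $j_1>a/2$.

We define $\cL_2$, $\ell_2=t_2(x-r_2)$, $h_2$, $U_2(x)$ and $j_2$ in the same way, starting from $x+K$ and the coefficient of $y^a$. For $\nu=1,2$ we have shown that either $j_\nu=a$, or
\begin{equation}
\label{eq:h}
j_\nu=a-1,\qquad a\ge3,\qquad(a-2)h_\nu\le T-1+\mu.
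\end{equation}

Put $R_\nu=\max\{1,|r_\nu|/M\}$, so that $t_\nu R_\nu=p^{h_\nu+o(1)}$. Let $d$ be the least common multiple of $t_1$ and $t_2$, and define $H$ and $s$ by
$$
d\max\{R_1,R_2\}=p^{H+o(1)},\qquad s=H-1+2\mu.
$$
Clearly $H\le h_1+h_2$. The polynomial
$$
z=d(x-r_2)(y-r_1)-dr_1r_2
$$
has integer coefficients and $\|z\|=p^{1+s+o(1)}$. On $\cS(M)$ it is congruent modulo $p$ to a constant $z_0\in[0,p)$. So the polynomial
$$
k=(z-z_0)/p
$$
takes on $\cS(M)$ integer values of size at most $1+p^{s+o(1)}$.

The value of $k$ determines the integer $\ell_1(y)\ell_2(x)$. This integer has size $p^{O(1)}$ and is nonzero, being congruent to $t_1t_2\lambda$ modulo $p$. By the divisor bound $\#\cS(M)\le(1+p^s)p^{o(1)}$; this is the counting argument of~\cite{CG}. Hence
\begin{equation}
\label{eq:s}
s>0,\qquad H=1-2\mu+s>5/13.
\end{equation}

Let $c$ be the coefficient of $x^ay^a$ in $F^\sharp$. It is the coefficient of degree $a$ in both $U_1$ and $U_2$.

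Suppose that $c=0$. Then $j_1=j_2=a-1$, and each $U_\nu$ equals $\ell_\nu^{a-1}$ times a nonzero constant from $\cL_\nu$. Such a constant is a multiple of $p$. So $(a-1)(\mu+h_\nu)+1\le T+a\mu\le2a\mu$, and
$$
H\le h_1+h_2\le\frac{2((a+1)\mu-1)}{a-1}.
$$
The right side is less than $3/13$ for $a=3$ and less than $14/39$ for $a=4$, contrary to~\eqref{eq:s}.

Thus $c\ne0$. Since $\ell_\nu^{j_\nu}$ divides $U_\nu$ and $\ell_\nu$ is primitive, Gauss's lemma and~\eqref{eq:Gelfond} give
\begin{equation}
\label{eq:c}
t_\nu^{j_\nu}\mid c,\qquad|c|R_\nu^{j_\nu}\le p^{T+o(1)},\qquad\nu=1,2.
\end{equation}

If $j_1=j_2=a$, then $d^a\mid c$, and~\eqref{eq:c} gives $aH\le T\le a\mu$, contrary to~\eqref{eq:s}. In particular, this excludes $a=2$.

If $j_1=a$ and $j_2=a-1$, then $d^a\mid ct_2$ and
$$
\max\{R_1,R_2\}^a\le R_2\max\{R_1^a,R_2^{a-1}\}.
$$
So~\eqref{eq:c} gives $aH\le T+h_2$. By~\eqref{eq:T}, \eqref{eq:h} and~\eqref{eq:s},
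$$
a(1-2\mu)<a\mu+\frac{(a+1)\mu-1}{a-2}.
$$
This means that $\mu>4/13$ for $a=3$ and $\mu>9/29$ for $a=4$. Both are false. The case $j_1=a-1$, $j_2=a$ is symmetric.

We are left with $j_1=j_2=a-1$ and $a\in\{3,4\}$. Here $d^{a-1}\mid c$, and~\eqref{eq:c} gives
\begin{equation}
\label{eq:TH}
(a-1)H\le T.
\end{equation}
Moreover $p\nmid c$. Otherwise $pd^{a-1}\mid c$, and we would get $1+(a-1)H\le T\le a\mu$, contrary to~\eqref{eq:s}.

\subsection{Functions with additional poles}

Since $p\nmid c$, the polynomial $U_1$ is an integer multiple of $\ell_1^{a-1}\widetilde\ell_1$, where $\widetilde\ell_1=q_1(y-\rho_1)$ is primitive in $\Z[y]$, belongs to $\cL_1$, and has $q_1>0$ and $\rho_1\ne r_1$. We define $q_2$ and $\rho_2$ similarly. As $\widetilde\ell_\nu$ and $\ell_\nu$ are linearly independent, $\|\widetilde\ell_\nu\|\,\|\ell_\nu\|\gg pM$, and so
\begin{equation}
\label{eq:rho}
q_\nu\max\{1,|\rho_\nu|/M\}\ge p^{1-\mu-h_\nu+o(1)},\qquad\nu=1,2.
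\end{equation}

Let $Y$ be the closure of the curve $F=0$ in $\PP^1\times\PP^1$ over $\Q$. Its points at infinity are
$$
(\infty,r_1),\qquad(r_2,\infty),\qquad V_1=(\infty,\rho_1),\qquad V_2=(\rho_2,\infty).
$$
Since $\rho_\nu$ is a simple root of $U_\nu$, the points $V_1$ and $V_2$ are nonsingular, with local parameters $1/x$ and $1/y$ respectively. The function $k$ has a simple pole at each of them.

Dividing the equation $F^\sharp=0$ by $x^{a-1}$, we see that $x(y-r_1)^{a-1}$ belongs to the local ring of $Y$ at $(\infty,r_1)$. Now $k$ is a polynomial of degree one in $(x-r_2)(y-r_1)$. Expanding $k^{a-1}$, we conclude that $k^{a-1}/x^{a-2}$ belongs to this local ring too. Likewise $k^{a-1}/y^{a-2}$ belongs to the local ring at $(r_2,\infty)$.

Fix a large integer $J$ and put $n=(a-2)J$. Let
$$
W_i=H^0\left(Y,\cO_Y(n,n)(iV_1+iV_2)\right),\qquad0\le i<J,
$$
viewed as spaces of functions on the affine curve. We have $W_0=W(n,n)$, because $H^1(\PP^1\times\PP^1,\cO(n-a,n-a))=0$. For $i\ge1$, the coefficients of $x^{n+i}$ at $V_1$ and of $y^{n+i}$ at $V_2$ embed $W_i/W_{i-1}$ in $\Q^2$. By the previous paragraph,
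$$
k^{(a-1)i}G\in W_i\qquad\text{for }G\in\Q[x,y]_{m,m},\quad m=(a-2)(J-i).
$$

Let $\Lambda_0$ and $\fB_0$ be the lattice and the body constructed above for $A=B=n$. We enlarge them one step at a time. Let $\kappa$ be the maximum of $|k|$ on $\cP$, so that $1\le\kappa\le p^{s+o(1)}$. Given $1\le i<J$, choose $g\in\Z[y]$ of degree at most $m-1$ with $g(\rho_1)=q_1^{1-m}$. This is possible because $q_1$ is the denominator of $\rho_1$. Let $g^*$ be $1$ if $|\rho_1|\le M$, and $(y/M)^{m-1}$ otherwise. Put
$$
\xi_{i,1}=k^{(a-1)i}x^mg(y),\qquad\psi_{i,1}=(k/\kappa)^{(a-1)i}(x/M)^mg^*(y),
$$
and define $\xi_{i,2}$ and $\psi_{i,2}$ by exchanging the roles of $x$ and $y$.

On $\cP$ the functions $\xi_{i,\nu}$ take integer values, and $|\psi_{i,\nu}|\le1$. Both $\xi_{i,\nu}$ and $\psi_{i,\nu}$ have a pole of order exactly $n+i$ at $V_\nu$, and of smaller order at the other point $V_{3-\nu}$. Hence $\xi_{i,1},\xi_{i,2}$ give a basis of $W_i/W_{i-1}$, and
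$$
\psi_{i,\nu}\equiv\theta_{i,\nu}\,\xi_{i,\nu}\pmod{W_{i-1}\otimes\R},
$$
where, by~\eqref{eq:rho},
\begin{align*}
|\theta_{i,\nu}|&=\kappa^{-(a-1)i}M^{-m}\left(q_\nu\max\{1,|\rho_\nu|/M\}\right)^{m-1}\\
&\ge p^{m(1-2\mu-h_\nu)-(a-1)is-1+o(1)}.
\end{align*}
Now set
$$
\Lambda_i=\Lambda_{i-1}+\Z\xi_{i,1}+\Z\xi_{i,2},\qquad\fB_i=\fB_{i-1}+[-1,1]\psi_{i,1}+[-1,1]\psi_{i,2}.
$$
By Fubini's theorem, passing from $i-1$ to $i$ multiplies the ratio of the volume to the covolume by at least $|\theta_{i,1}\theta_{i,2}|$.

We apply~\eqref{eq:Mink} to $\Lambda_{J-1}$ and $\fB_{J-1}$, and use~\eqref{eq:vol} with $Q(n,n)=(T-a\mu)n^2$. Letting $p\to\infty$, we obtain
$$
(T-a\mu)n^2+\sum_{i=1}^{J-1}\left((a-2)(J-i)(2-4\mu-h_1-h_2)-2(a-1)is\right)\le O(J).
$$
Dividing by $J^2$ and letting $J\to\infty$ gives
$$
(a-2)^2(T-a\mu)+(a-2)\left(1-2\mu-\frac{h_1+h_2}2\right)\le(a-1)s.
$$
Together with~\eqref{eq:h} this yields
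\begin{equation}
\label{eq:final}
(a-2)^2(T-a\mu)+(a-2)(1-2\mu)-(T-1+\mu)\le(a-1)s.
\end{equation}

For $a=4$, the inequality~\eqref{eq:final} reads $T+1-7\mu\le s$. By~\eqref{eq:s} and~\eqref{eq:TH} we have $T\ge3(1-2\mu+s)$. Hence $4-13\mu+2s\le0$, which is impossible.

For $a=3$, the inequality~\eqref{eq:final} reads $s\ge1-3\mu$. On the other hand, \eqref{eq:T} and~\eqref{eq:h} give
$$
1-2\mu+s=H\le h_1+h_2\le8\mu-2.
$$
Hence $1-3\mu\le s\le10\mu-3$, so $\mu\ge4/13$, which is again impossible.

This proves~\eqref{eq:claim}, and Theorem~\ref{thm:main} follows.

\section{Proof of Theorem~\ref{thm:large}}

Fix $\mu$ with $4/13<\mu<1/3$, and first let $p^{4/13}\le M\le p^\mu$. By Lemma~\ref{lem:Cop}, the set $\cS(M)$ lies on a real algebraic curve of bounded degree. Such a curve is a union of $O(1)$ points and monotone arcs. So $\cS(M)$ meets only $O(Mp^{-4/13})$ cells of a square grid of mesh $p^{4/13}$. Applying Theorem~\ref{thm:main} to each of them, we get
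$$
I(M;K,L)\le Mp^{-4/13+o(1)}.
$$
If $M>p^\mu$, we cover the square by $O(M^2p^{-2\mu})$ squares of side $\lfloor p^\mu\rfloor$ and obtain
$$
I(M;K,L)\le M^2p^{-\mu-4/13+o(1)}.
$$
Since $\mu$ can be taken arbitrarily close to $1/3$ and $1/3+4/13=25/39$, both bounds follow.

\section{Comments}

The conjectured range $M<p^{1/2}$ remains open, and we have no reason to think that $4/13$ is the limit of the method. The arguments up to the use of Lemma~\ref{lem:genus0} in Section~\ref{sec:bidegree} are valid for every $\mu<1/3$. So~\eqref{eq:goal} would hold for $M\le p^{1/3}$ if curves of positive genus, of bounded degree and with coefficients of size $p^{O(1)}$, were known to have only $p^{o(1)}$ integral points of size at most $p$. Beyond $p^{1/3}$ the construction of Lemma~\ref{lem:Cop} gives no auxiliary curve. For this reason we do not improve the range known for $K=L$, which is the subject of~\cite[Problem~2]{CG}.

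The primality of the modulus is used in the definition of $\ord$ and in Lemmas~\ref{lem:index} and~\ref{lem:genus1}. It would be interesting to extend Theorem~\ref{thm:main} to composite moduli, and to the quadratic forms considered in~\cite{Zum}.

\end{document}
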